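\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of Purely Additive Bounds for\\ Differentially Private Densest Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinitz, Kale, Lattanzi and Vassilvitskii proved that Densest Subgraph (DSG) can be solved under $(\epsilon,\delta)$ edge differential privacy with only an additive loss, in both the local and the centralized model. We give a short, self-contained proof of both results. Utility comes from bounding one sum of weights from above and from below, and privacy comes from one application of H\"older's inequality. The proof needs no LP duality, regret theorem, repetition or private selection.

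It also gives stronger bounds. The local loss improves by a factor of $\sqrt{\log n}$. After a rare perturbation of the input, the same algorithm has loss $O(\log n/\epsilon)$ with $\delta=0$. A separate short argument shows that a loss of $\Omega(\log n/\epsilon)$ is necessary.
\end{abstract}

\section{Introduction}

The edges of a network often record sensitive relationships, and edge differential privacy lets us search the network for structure while hiding each of them. A basic search of this kind is the \emph{densest subgraph problem} (DSG). Given a graph $G=(V,E)$ on $n$ nodes, we want a nonempty $S\subseteq V$ whose density $\rho(S)=|E(S)|/|S|$ is close to the optimum $\rho(G)$. An algorithm has \emph{loss} $a$ if its output satisfies $\rho(S)\ge\rho(G)-a$. The problem has been studied both with a trusted curator (DP) and in the local model (LEDP), where every message sent by a node is public.

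The first private algorithms~\cite{NV21,FHS22,DLR22} gave up a multiplicative factor as well as an additive term. The main theorem of Dinitz, Kale, Lattanzi and Vassilvitskii~\cite[Corollary~15 and Theorem~19]{DKLV} removes that factor. For every constant $c>0$ and every $\delta\in(0,1)$, it gives efficient algorithms with the following guarantees.
\begin{itemize}
\item[\textbf{(L)}] For $0<\epsilon<8\log(1/\delta)$: $(\epsilon,\delta)$-LEDP, and loss $O\big(\frac1\epsilon\log n\sqrt{\log(1/\delta)}\big)$ with probability at least $1-3n^{-c}$.
\item[\textbf{(C)}] For every $\epsilon>0$: $(\epsilon,\delta)$-DP, and loss $O\big(\frac1\epsilon\sqrt{\log n\log(n/\delta)}\big)$ with probability at least $1-6n^{-c}$.
\end{itemize}
Later papers quote these bounds~\cite{DHL25,CHU26}, and we know of no other proof of them. The original proof passes through online learning, an exponentially large linear program and its dual, and private selection. We show that none of these is needed.

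\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Privacy Model & Loss & Reference\\
\hline\hline
$(\epsilon,\delta)$-LEDP & $O\big(\frac1\epsilon\log n\sqrt{\log(1/\delta)}\big)$ & \cite{DKLV}\\
 & $O\big(\frac1\epsilon\sqrt{\log n\log(1/\delta)}\big)$ & Corollary~\ref{cor:local}\\
\hline
$(\epsilon,\delta)$-DP & $O\big(\frac1\epsilon\sqrt{\log n\log(n/\delta)}\big)$ & \cite{DKLV}\\
$\epsilon$-DP, and $\epsilon$-LEDP with memory & $O\big(\frac1\epsilon\log n\big)$ & Theorem~\ref{thm:pure}\\
\hline
$(\epsilon,\delta)$-DP with $\delta\le 1/n$ & $\Omega\big(\sqrt{\log n/\epsilon}\big)$ & \cite{NV21,FHS22}\\
 & $\Omega\big(\frac1\epsilon\log n\big)$ & Theorem~\ref{thm:lower}\\
\hline
\end{tabular}
\caption{Purely additive bounds for private DSG. See the statements for the ranges of $\epsilon$.}
\label{tab:results}
\end{table}

\subsection{Our Results and Techniques}

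\subsubsection{Main result}

Section~\ref{sec:main} proves (L) and (C) over their full parameter ranges, with the better bounds shown in Table~\ref{tab:results}. It relies only on the elementary inequalities listed in Section~\ref{sec:prelims}.

\paragraph{Techniques.}
We keep the basic round of~\cite{DKLV}: the nodes are sorted by weight, each node reports a noisy count of its earlier neighbors, and its weight grows exponentially in that report. We also keep their last step, which picks a prefix of an ordering from one more set of reports.

In~\cite{DKLV} these rounds are coupled to a second algorithm that knows $\rho(G)$ and solves a packing LP in the Plotkin--Shmoys--Tardos framework. A regret bound and LP duality then show that the ordering from a random round is good with probability $1/2$. Raising this probability takes $\Theta(\log n)$ repetitions for (L), and the selection theorem of Papernot and Steinke~\cite{PS22} for (C).

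We instead compare two estimates of the total weight. In each round it grows at a rate of about $F(x)=\sum_{\{u,v\}\in E}\min(x_u,x_v)$, where $x$ is the normalized weight vector. Over the whole run it must grow at a rate of nearly $\rho(G)$, because some node of the densest subgraph does. Since $F$ is concave, the \emph{average} $\bar x$ of the normalized weight vectors has $F(\bar x)$ close to $\rho(G)$, so sorting by $\bar x$ exposes a dense prefix. Markov's inequality is applied to an exponential quantity, so a single run succeeds with high probability.

For privacy, we note that the log-likelihood of a transcript is a quadratic function of any one edge weight. Both privacy guarantees follow from this in a few lines.

\subsubsection{Other results}

Our proof of (C) achieves $\delta=0$. It also works in the local model if nodes may remember private random choices. In that model the best multiplicative factor we know of with polylogarithmic additive loss was $2$~\cite{DHL25}. Section~\ref{sec:lower}, which is not needed for (L) or (C), proves a matching lower bound. We do not revisit the weighted, directed or numeric variants studied in~\cite{DKLV}.

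\subsubsection{Related work}

The counts used in~\cite{DKLV} come from Greedy++~\cite{Boob20} and its analysis by Chekuri, Quanrud and Torres~\cite{CQT22}. The function $F$ is the objective of Charikar's relaxation~\cite{Cha00}, and Lemma~\ref{lem:order} is known from~\cite{Cha00,CQT22}. Tracking the total weight is the usual way to analyze multiplicative weights~\cite{FS97}, and it also underlies the regret bound in~\cite{DKLV}. Averaging the iterates is standard in stochastic mirror descent~\cite{NJLS09}, including its private form~\cite{TTZ14}, and our loop is an instance of that method.

The use of H\"older's inequality follows Mironov's conversion from R\'enyi privacy~\cite{Mir17}. The idea of reaching pure privacy by perturbing each input coordinate with tiny probability appears in Zou's work on query release~\cite{Zou26}, with Laplace perturbations. We use perturbations on a coarse lattice, which lets one lemma handle both $\delta>0$ and $\delta=0$.

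\subsection{Preliminaries and Notation}\label{sec:prelims}

Graphs are simple, $n\ge2$, and logarithms are natural. We write $E(S)$ for the set of edges with both endpoints in $S$. Two graphs on $V$ are \emph{neighbors} if they differ in one edge. An algorithm $\mathcal A$ is $(\epsilon,\delta)$-DP if
\[
\Pr[\mathcal A(G')\in \mathcal O]\le e^\epsilon\Pr[\mathcal A(G)\in \mathcal O]+\delta
\]
for all neighbors $G,G'$ and all events $\mathcal O$. When $\delta=0$ we write $\epsilon$-DP.

\paragraph{Local DP.}
In the local model~\cite{DLR22} the curator knows only $V$. In each round it makes a broadcast, and each node answers with a differentially private function of its own adjacency list and the public history. The protocol is $(\epsilon,\delta)$-LEDP if its whole transcript is $(\epsilon,\delta)$-DP. We prove (L) in exactly this model. In the variant \emph{with memory}~\cite{HSZ24}, nodes may also keep secret random values from one round to the next. As in~\cite{DKLV}, we assume exact real arithmetic and sampling.

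\paragraph{Inequalities.}
We use the inequalities of Markov and H\"older, the bound $1+z\le e^z$, and the bound $e^z\le1+z+z^2$ for $z\in[0,1]$. For $Z\sim N(0,\tau^2)$ and $a\ge0$ we use $\E[e^{aZ}]=e^{a^2\tau^2/2}$ and $\Pr[|Z|>a]\le2e^{-a^2/(2\tau^2)}$.

\section{Main Result: Additive Loss from a Single Run}\label{sec:main}

\subsection{Background: Orderings and Prefixes}

Given a probability vector $x$ on $V$, list the nodes in nonincreasing order of $x_v$, breaking ties by ID. Write $u\prec_x v$ if $u$ comes before $v$. A \emph{prefix of $x$} is a nonempty initial segment of this list. Define
\[
q_v(x)=\big|\{u\prec_x v:\{u,v\}\in E\}\big|,
\qquad
F(x)=\sum_{\{u,v\}\in E}\min(x_u,x_v).
\]
The function $F$ is concave, since each of its terms is.

\begin{lemma}\label{lem:order}
For every probability vector $x$ on $V$:
\begin{itemize}
\item[(a)] $\sum_{v\in S}q_v(x)\ge|E(S)|$ for all $S\subseteq V$, with equality if $S$ is a prefix of $x$;
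\item[(b)] $\sum_v x_vq_v(x)=F(x)$;
\item[(c)] some prefix of $x$ has density at least $F(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Each edge is counted once in $q(x)$, at its later endpoint. That endpoint has the smaller value of $x$, and a prefix that contains it contains the whole edge. This gives (a) and (b). For (c), let $\mu$ be the largest density of a prefix. Each set $S_\theta=\{v:x_v\ge\theta\}$ is empty or a prefix, so
\[
F(x)=\int_0^1|E(S_\theta)|\,d\theta\le\mu\int_0^1|S_\theta|\,d\theta=\mu.\qedhere
\]
\end{proof}

\subsection{The Algorithm}

Algorithm~\ref{alg:main} takes a noise level $\sigma>0$ and a failure probability $\beta\in(0,1)$. All noise variables are independent.

\begin{algorithm}[H]
\caption{Averaged-DSG$(\sigma,\beta)$}
\label{alg:main}
\begin{algorithmic}[1]
\STATE Set $\Delta=\sigma\sqrt{2\log(5n/\beta)}$, \ $T=\lceil n^2/\sigma^2\rceil$, \ $\eta=\Delta/(T\sigma^2)$, \ and $w^{(1)}_v=1$ for all $v$.
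\FOR{$t=1$ to $T$}
\STATE The curator announces $x^{(t)}=w^{(t)}/W_t$, where $W_t=\sum_v w^{(t)}_v$.
\STATE Each node $v$ reports $y^{(t)}_v=q_v(x^{(t)})+Z^{(t)}_v$, where $Z^{(t)}_v\sim N(0,T\sigma^2)$.
\STATE The curator sets $w^{(t+1)}_v=w^{(t)}_v\exp(\eta y^{(t)}_v)$ for all $v$.
\ENDFOR
\STATE The curator announces $\bar x=\frac1T\sum_{t=1}^T x^{(t)}$.
\STATE Each node $v$ reports $y'_v=q_v(\bar x)+Z'_v$, where $Z'_v\sim N(0,\sigma^2)$.
\RETURN the first prefix $S$ of $\bar x$ that maximizes $\frac1{|S|}\sum_{v\in S}y'_v$.
\end{algorithmic}
\end{algorithm}

Each report is a count of sensitivity one in the node's own adjacency list, plus fresh Gaussian noise. So this is a local protocol without memory. It has $T+1$ rounds, and each takes $O(n^2)$ operations.

\subsection{Analysis}

\subsubsection{Privacy}

Everything the curator announces is determined by the earlier reports, so we identify the transcript with $y=(y^{(1)},\dots,y^{(T)},y')$. We can run the algorithm on any real $V\times V$ matrix $A$ by replacing $q_v(x)$ with
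\[
q^A_v(x)=\sum_{u\prec_x v}A_{vu}.
\]
If $A$ is the adjacency matrix $A_G$, this changes nothing.

\begin{lemma}\label{lem:holder}
Let $B=A_{G'}-A_G$ for neighbors $G,G'$. Let $A$ be a fixed matrix, or a random matrix independent of the Gaussian noise. Fix an event $\mathcal O$, and let $p(s)$ be the probability that the transcript on input $A+sB$ lies in $\mathcal O$. Then for every $D>1$,
\[
p(1)\le e^{(D-1)/\sigma^2}\,p(0)^{1-1/D}\,p(D)^{1/D}.
\]
\end{lemma}
\begin{proof}
Fix $A$ and a transcript $y$. This fixes every $x^{(t)}$ and $\bar x$. Multiplying the conditional densities of the rounds, the probability density $P_s(y)$ of the transcript on input $A+sB$ satisfies
\[
\log P_s(y)=\text{const}
-\sum_{t=1}^T\frac{\|y^{(t)}-q^A(x^{(t)})-s\,q^B(x^{(t)})\|_2^2}{2T\sigma^2}
-\frac{\|y'-q^A(\bar x)-s\,q^B(\bar x)\|_2^2}{2\sigma^2}.
\]
The changed edge is counted only at its later endpoint, so $\|q^B(x)\|_2=1$ for every $x$. Hence $\log P_s(y)$ equals $-s^2/\sigma^2$ plus an affine function of $s$. Comparing its values at $s=0,1,D$ gives
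\[
P_1(y)=e^{(D-1)/\sigma^2}\,P_0(y)^{1-1/D}\,P_D(y)^{1/D}.
\]
Now integrate over $y\in \mathcal O$ and over $A$, and apply H\"older's inequality.
\end{proof}

\begin{corollary}\label{cor:privacy}
Let $\epsilon>0$ and $\delta\in(0,1)$. Set $D=1+2\log(1/\delta)/\epsilon$ and $\sigma^2=2D/\epsilon$. Then Algorithm~\ref{alg:main} is $(\epsilon,\delta)$-LEDP.
\end{corollary}
\begin{proof}
Take $A=A_G$ in Lemma~\ref{lem:holder}, so that $p(0)$ and $p(1)$ are the probabilities of $\mathcal O$ under $G$ and $G'$. Bound $p(D)$ by $1$ and raise both sides to the power $D/(D-1)$ to get
\[
p(1)\cdot p(1)^{1/(D-1)}\le e^{\epsilon/2}p(0).
\]
If $p(1)>\delta$, then $p(1)^{1/(D-1)}>e^{-\epsilon/2}$, and so $p(1)\le e^\epsilon p(0)$. In either case $p(1)\le e^\epsilon p(0)+\delta$.
\end{proof}

\subsubsection{Utility}

\begin{theorem}\label{thm:utility}
With probability at least $1-\beta$, Algorithm~\ref{alg:main} returns a set $S$ with $\rho(S)\ge\rho(G)-5\Delta$.
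\end{theorem}
\begin{proof}
Assume $\Delta\le n$, as otherwise every set will do. The choice of parameters gives
\begin{equation}\label{eq:params}
\eta n^2\le\Delta\le n
\qquad\text{and}\qquad
e^{\eta T\Delta/2}=e^{\Delta^2/(2\sigma^2)}=5n/\beta .
\end{equation}

\emph{The total weight is not too large.}
For $0\le q\le n$ we have $\eta q\le1$ by~\eqref{eq:params}, so $e^{\eta q}\le1+\eta q+\eta^2n^2\le 1+\eta q+\eta\Delta$. Also $\E[\exp(\eta Z^{(t)}_v)]=e^{\eta^2T\sigma^2/2}=e^{\eta\Delta/2}$. Let $\E_t$ denote expectation conditioned on the rounds before $t$, which determine $x^{(t)}$. By Lemma~\ref{lem:order}(b),
\[
\E_t\!\left[\frac{W_{t+1}}{W_t}\right]
=e^{\eta\Delta/2}\sum_v x^{(t)}_v e^{\eta q_v(x^{(t)})}
\le e^{\eta\Delta/2}\big(1+\eta F(x^{(t)})+\eta\Delta\big)
\le e^{\eta(F(x^{(t)})+3\Delta/2)} .
\]
Applying this for $t=T,\dots,1$ shows that $W_{T+1}\exp\big(-\eta\sum_t(F(x^{(t)})+3\Delta/2)\big)$ has expectation at most $W_1=n$. By Markov's inequality, it is at most $5n/\beta=e^{\eta T\Delta/2}$ except with probability $\beta/5$. Concavity gives $\sum_tF(x^{(t)})\le TF(\bar x)$, so outside this failure event
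\begin{equation}\label{eq:upper}
W_{T+1}\le e^{\eta T(F(\bar x)+2\Delta)} .
\end{equation}

\emph{The total weight is not too small.}
Each of the $2n$ variables $\frac1T\sum_tZ^{(t)}_v$ and $Z'_v$ has distribution $N(0,\sigma^2)$. So all of them lie in $[-\Delta,\Delta]$, except with probability $4ne^{-\Delta^2/(2\sigma^2)}=4\beta/5$. Assume that they do, and let $S^*$ be a densest set. In every round, the average of $q_v(x^{(t)})$ over $v\in S^*$ is at least $\rho(G)$, by Lemma~\ref{lem:order}(a). Hence some $v\in S^*$ has $\frac1T\sum_ty^{(t)}_v\ge\rho(G)-\Delta$, and
\begin{equation}\label{eq:lower}
W_{T+1}\ge w^{(T+1)}_v\ge e^{\eta T(\rho(G)-\Delta)} .
\end{equation}

Together, \eqref{eq:upper} and~\eqref{eq:lower} give $F(\bar x)\ge\rho(G)-3\Delta$. By Lemma~\ref{lem:order}(c), some prefix of $\bar x$ is at least this dense. By Lemma~\ref{lem:order}(a) and $|Z'_v|\le\Delta$, the average of $y'_v$ over any prefix is within $\Delta$ of its density. So the final choice loses at most another $2\Delta$.
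\end{proof}

Combining Corollary~\ref{cor:privacy} with Theorem~\ref{thm:utility} gives the local result.

\begin{corollary}\label{cor:local}
For all $\epsilon>0$ and $\delta,\beta\in(0,1)$, there is an $(\epsilon,\delta)$-LEDP algorithm whose loss, with probability at least $1-\beta$, is at most
\[
\frac{10}{\epsilon}\sqrt{\big(\epsilon+2\log(1/\delta)\big)\log(5n/\beta)} .
\]
\end{corollary}

For $\epsilon<8\log(1/\delta)$ and $\beta=n^{-c}$, this is $O\big(\frac1\epsilon\sqrt{\log n\log(1/\delta)}\big)$, which proves (L). The number of rounds is $O(1+n^2\epsilon^2/\log(1/\delta))$, at most a constant times the number used in~\cite{DKLV}.

\subsection{Pure Privacy and the Centralized Setting}

The parameter $\delta$ appeared only because we bounded $p(D)$ by $1$. We now add to the input a random matrix that is almost always zero, but that makes $p(D)$ comparable to $p(0)$.

\begin{theorem}\label{thm:pure}
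For all $\epsilon>0$ and $\beta\in(0,1)$, there is an $\epsilon$-DP algorithm whose loss is at most $\frac{20}{\epsilon}\log(5n^2/\beta)$ with probability at least $1-2\beta$. It is also $\epsilon$-LEDP in the model with memory.
\end{theorem}
\begin{proof}
Set $L=\log(2n^2/\beta)$, $D=1+4L/\epsilon$ and $\sigma^2=8L/\epsilon^2$. Draw a secret $V\times V$ matrix $M$ whose entries are independent multiples of $D$, with
\[
\Pr[M_{vu}=jD]\propto e^{-L|j|}\qquad(j\in\mathbb Z).
\]
Run Algorithm~\ref{alg:main} on $A_G+M$. In the local model, node $v$ draws and remembers row $v$ of $M$, which is the only row it needs.

For privacy, take $A=A_G+M$ in Lemma~\ref{lem:holder}. Then $p(0)$ and $p(1)$ are the probabilities of $\mathcal O$ under $G$ and $G'$. Adding $DB$ to $M$ moves two entries by one lattice step each, so $\Pr[M+DB=m]\le e^{2L}\Pr[M=m]$ for every matrix $m$. Thus $p(D)\le e^{2L}p(0)$, and the lemma gives
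\[
p(1)\le e^{(D-1)/\sigma^2+2L/D}\,p(0)\le e^{\epsilon/2+\epsilon/2}\,p(0).
\]

For utility, each entry of $M$ is nonzero with probability $2e^{-L}/(1+e^{-L})\le\beta/n^2$. So $M=0$ except with probability $\beta$. Given $M=0$, Theorem~\ref{thm:utility} applies, and
\[
5\Delta=\frac{20}{\epsilon}\sqrt{L\log(5n/\beta)}\le\frac{20}{\epsilon}\log(5n^2/\beta).\qedhere
\]
\end{proof}

For $\beta=n^{-c}$ the loss is $O(\log n/\epsilon)$, and there are $O(1+n^2\epsilon^2/\log n)$ rounds. An $\epsilon$-DP algorithm is $(\epsilon,\delta)$-DP for every $\delta$, and $\log n\le\sqrt{\log n\log(n/\delta)}$. This proves (C).

\section{A Matching Lower Bound}\label{sec:lower}

As in the earlier lower bounds~\cite{NV21,FHS22}, we hide a small clique among isolated nodes. We then move just one node of the clique, so the number of changed edges is only linear in its size. A bound of the same order is known for core decomposition~\cite{HSZ24,DHL25}.

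\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large, $n^{-1/2}\le\epsilon\le1$ and $0\le\delta\le1/n$. No $(\epsilon,\delta)$-DP algorithm has loss at most $\frac{\log n}{32\epsilon}$ with probability at least $1/2$ on every $n$-node graph.
\end{theorem}
\begin{proof}
Suppose $\mathcal A$ is such an algorithm, and let $k=1+\lceil\frac{\log n}{8\epsilon}\rceil=O(\sqrt n\log n)$. For a set $K$ of $k$ nodes, let $G_K$ be the graph whose edges form a clique on $K$. Then $\rho(G_K)=(k-1)/2$, so a successful output $S$ has $\rho(S)\ge(k-1)/4$. Since $\rho(S)\le(|S\cap K|-1)/2$ and $\rho(S)\le\binom k2/|S|$, such an output has $|S\cap K|\ge k/2$ and $|S|\le2k$.

Choose $K$, $v\in K$ and $u\notin K$ uniformly at random, and put $K'=(K\setminus\{v\})\cup\{u\}$. Let $\mathcal O_v$ be the family of sets of size at most $2k$ that contain $v$. By the previous paragraph, $\Pr[\mathcal A(G_K)\in \mathcal O_v]\ge1/4$. Given $K'$, the node $v$ is uniform outside $K'$, so $\Pr[\mathcal A(G_{K'})\in \mathcal O_v]\le2k/(n-k)$.

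The two graphs differ in $m=2(k-1)$ edges, and $e^{m\epsilon}\le e^2n^{1/4}$. For each fixed $(K,v,u)$, apply the definition of privacy $m$ times, and then average. This gives
\[
\frac14\le e^{m\epsilon}\Big(\frac{2k}{n-k}+m\delta\Big)=O\big(n^{-1/4}\log n\big),
\]
which is false for large $n$.
\end{proof}

\end{document}
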